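# Pricing Early Exercise by Path Integral and Neural Networks in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The price of a put with $n$ exercise dates in the Black–Scholes model is a path integral with $n$ time slices. We prove that it can be computed to accuracy $\varepsilon$ in time polynomial in $\ln(n/\varepsilon)$, whereas existing algorithms work through the slices one by one. The method rests on a bound for the finite differences of high order of the exercise boundary, which allows almost all slices to be skipped. A second algorithm produces, without training, a Gaussian radial basis function network with $O(\ln^5(n/\varepsilon))$ neurons that gives the price at all spot values. The results are asymptotic, and no numerical experiments are reported.

*Keywords:* Econophysics; Option Pricing; Path Integral; Neural Networks; Computational Complexity.

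## 1 Introduction

Early exercise is the main source of computational cost in the pricing of options on one asset.

In the Black–Scholes–Merton (BSM) model [1], an option with $n$ exercise dates, called Bermudan, is priced by $n$ Gaussian integrations, each followed by a comparison with the payoff. Montagna, Morelli, Nicrosini, Amato and Farina [2], building on [3], evaluate this path integral on a linearly growing grid, at a cost of order $n^2$. They also fit radial basis function networks to the resulting prices. The accuracy of both methods is assessed there by numerical comparison.

Later work has made each slice cheap. The fast Gauss transform algorithm of Broadie and Yamamoto [4] costs $O(nN)$ with $N$ points per slice, and its error decreases exponentially in $N$. Fourier methods [5] cost $O(nN\ln N)$. For lattice and finite difference schemes, Ahmad et al. [6] reduced the total cost from $n^2$ to $n\ln^2 n$. All these costs are at least linear in $n$.

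Wiener–Hopf methods remove the dependence on $n$ when the boundary is flat, as for barrier and perpetual options [7]. For continuous exercise there are spectral collocation schemes with very fast observed convergence [8]. The Bermudan price can differ from the American one by an amount of order $1/n$, for which formal corrections are known [9]. We know of no earlier algorithm that evaluates the finite-maturity Bermudan price to arbitrary accuracy in time sublinear in $n$.

This paper gives an algorithm whose cost is polynomial in $\ln n$ and $\ln(1/\varepsilon)$. Its main ingredient is a discrete counterpart, uniform in the time step up to logarithms, of Friedman's theorem on the analyticity of the Stefan free boundary [10]. The algorithm is then used to construct small neural networks with a guaranteed error.

## 2 The path integral algorithm

We take the risk-neutral dynamics $d\ln S=(r-\sigma^2/2)dt+\sigma\,dw$, with fixed $r,\sigma>0$. A put with strike $X$ and fixed maturity $T$ can be exercised at the multiples of $\Delta t=T/n$. Set
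$$\alpha=\sigma\sqrt{\Delta t},\quad \nu=\frac{(r-\sigma^2/2)\Delta t}{\alpha},\quad \rho=e^{-r\Delta t},\quad f=1-\rho,\quad x=\frac1\alpha\ln\frac SX .$$
Let $\varphi_j$ be the centered normal density of variance $j$, let $\varphi=\varphi_1$, and let $\Phi$ be the standard normal distribution function. One time slice is the operator
$$Pv(x)=\rho\int\varphi(x+\nu-x')\,v(x')\,dx' .$$
With $g(x)=1-e^{\alpha x}$, the price $k$ slices before maturity is $XV_k$, where
$$V_0=g^+,\qquad W_k=PV_{k-1},\qquad V_k=\max(g,W_k).\tag{1}$$
This is the recursion of [2]. Exercise is optimal on a half-line $x\le b_k$ (Lemma 3).

**Theorem 1.** *There is a deterministic algorithm which, given $n$, $\varepsilon\in(0,1)$, $k\le n$ and $x$, computes $V_k(x)$ and $b_k$ with error at most $\varepsilon$ in at most*
$$C\,[1+\ln(n/\varepsilon)]^{C_0}$$
*operations. Here $C_0$ is an absolute constant and $C$ depends only on $r,\sigma,T$.*

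An operation is an arithmetic operation, a comparison, or an evaluation of a square root, of $\exp$ or of $\Phi$. Section 2.4 shows that the bit cost is also polylogarithmic.

Throughout, $C$ and $c$ are positive constants depending only on $r,\sigma,T$, and
$$\ell=\ell_0+\lceil\ln(n/\varepsilon)\rceil .$$
The integer $\ell_0$ is chosen last, large in terms of $r,\sigma,T$, and the constants do not depend on it. We use freely that $n\le e^\ell$, $c\le nf\le C$, $c\le\alpha\sqrt n\le C$ and $|\nu|\sqrt n\le C$. The recursion (1) is continued for two steps beyond $k=n$.

### 2.1 Transition probability

Seen from the exercise boundary, the relevant transition probability is that of a walk killed on leaving a half-line. On $L^2(0,\infty)$ put
$$Av(y)=\int_0^\infty\varphi(y-y')v(y')\,dy',\qquad \Lambda=1-A .$$
The operator $A$ is self-adjoint and $0\le A\le1$. For an integer $1\le L\le n$ define
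$$|v|_*=L^{1/4}\|(\Lambda+1/L)v\|_2,\qquad |v|_\circ=L^{1/4}\|v\|_2 .$$

**Lemma 1.** *(a) If $Z_i$ is a walk with standard normal steps and $y\ge0$, then*
$$\Pr(y+Z_i>0\text{ for }1\le i\le j)\le C(1+y)/\sqrt j .$$
*(b) If $|\psi(y)|\le e^{-y^2/4}$, then $|\langle\psi,v\rangle|\le C|v|_*$.*

*Proof.* Part (a) is classical. Let $\Omega$ be the event in question. A normal step that crosses zero has mean overshoot at most 1, so optional stopping gives $\mathbb E[y+Z_j;\Omega]\le y+1$. Both $1_\Omega$ and $(y+Z_j)^+$ are nondecreasing functions of the independent steps, and hence are positively correlated [11]. Therefore $\mathbb E[y+Z_j;\Omega]\ge\sqrt{j/2\pi}\,\Pr(\Omega)$.

For (b), part (a) gives $\|A^j\psi\|_1\le Cj^{-1/2}$. The norm of $A^j$ from $L^1$ to $L^2$ is at most $\|\varphi_j\|_2\le Cj^{-1/4}$. Thus $\|A^j\psi\|_2\le C(j+1)^{-3/4}$, and
$$\|(\Lambda+1/L)^{-1}\psi\|_2\le\sum_{j\ge0}(1+1/L)^{-j-1}\|A^j\psi\|_2\le CL^{1/4}.\qquad\square$$

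We next need a measure of analyticity for a finite sequence $x_0,\dots,x_L$. Write $\nabla x_k=x_k-x_{k-1}$ and $D^mx_k=\binom km\nabla^mx_k$, and put
$$\|x\|_a=\sum_{m=0}^La^m\max_{m\le k\le L}|D^mx_k| .$$
Let $[x]_a$ be the same sum without the term $m=0$. For sequences in $L^2(0,\infty)$, an extra subscript $*$ or $\circ$ indicates the norm used.

**Lemma 2.** *Let $0\le a\le1/2$.*

*(a) If $x$ is scalar, then $\|xy\|_a\le\|x\|_a\|y\|_a$. If $y$ is also scalar and $y_k\ge c_*>0$, then $(c_*-[y]_a)\|x\|_a\le\|xy\|_a$.*

*(b) If $v_{k+1}=Av_k+F_k$, then*
$$\|v\|_{*,a}\le2|v_0|_*+C\ell\|F\|_{\circ,a},\qquad [v]_{*,a}\le2a|v_0|_*+C\ell\big([F]_{\circ,a}+a\|F\|_{\circ,0}\big).$$

*(c) If $x_{k+1}=y_k$ are scalars, then $\|x\|_a\le2|x_0|+3\|y\|_a$.*

*Proof.* The discrete Leibniz rule reads
$$D^m(xy)_k=\sum_{j=0}^mD^jx_k\,D^{m-j}y_{k-j}.$$
This gives the first claim in (a). Isolating the term $j=m$ gives the second.

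For (b), consider the polynomials
$$x_k(t)=\sum_m(-t)^mD^mx_k=\sum_j\binom kj(1-t)^jt^{k-j}x_j .$$
They play the role of the time dilation used for parabolic equations in [12]. By Pascal's rule, $v_{k+1}(t)=(A+t\Lambda)v_k(t)+(1-t)F_k(t)$. Hence
$$v_k(t)=(A+t\Lambda)^kv_0+(1-t)\sum_{j<k}(A+t\Lambda)^jF_{k-1-j}(t).\tag{2}$$
The coefficient of $t^m$ in $(A+t\Lambda)^j$ is $\binom jm\Lambda^mA^{j-m}$. For $0\le s\le1$,
$$\binom jms^m(1-s)^{j-m}\le1,\qquad \binom jms^{m+1}(1-s)^{j-m}\le\frac{m+1}{j+1}.$$
By the spectral theorem the coefficient has norm at most 1, and for $j<L$ its product with $\Lambda+1/L$ has norm at most $(m+2)/(j+1)$. Put $N_i=\max_k|D^iF_k|_\circ$ and $N_{-1}=0$. Since $\sum_{j<L}(j+1)^{-1}\le C\ell$, eq. (2) gives
$$\max_k|D^mv_k|_*\le|v_0|_*+C\ell\sum_{i=0}^m(m-i+2)(N_i+N_{i-1}).$$
Multiply by $a^m$ and sum over $m\ge0$, or over $m\ge1$.

Part (c) follows from (2) with $A=0$ and $\Lambda=1$, because $(1+a)/(1-a)\le3$. $\square$

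### 2.2 Exercise boundary

Put $u_k=(V_k-g)/f$ and $h_k=(W_k-g)/f$. Since $Pg=g-f$, eq. (1) becomes
$$h_k=Pu_{k-1}-1,\qquad u_k=h_k^+,\qquad u_0=(e^{\alpha x}-1)^+/f .$$
Let $b_0=0$ and $c_*=\varphi(\nu)\ge c$.

**Lemma 3.** *For $k\ge1$, the function $h_k$ is convex and strictly increasing, and it has a unique zero $b_k$. We have $b_{k-1}\ge b_k\ge-C\sqrt{k\ell}$ and*
$$h_k'\ge c_*\ \text{ on }[b_k,\infty),\qquad |h_k(x)|\ge c\min(1,|x-b_k|),\qquad h_k'(x)\le Cne^{\alpha x}.\tag{3}$$

*Proof.* The recursion preserves convexity and monotonicity in $x$. Since $V_1\ge V_0$, both $u_k$ and $h_k$ increase with $k$. From $V_k\le1$ we get $u_0\le u_k\le e^{\alpha x}/f$. So $h_k$ increases from $-1$ to $\infty$, and $b_k\le b_{k-1}$. Convexity gives $h_k'(x)\le1+h_k(x+1)\le Cne^{\alpha x}$.

From $u_k\le Pu_{k-1}$ we obtain
$$1+h_k(x)\le P^ku_0(x)\le f^{-1}e^{\alpha x}\,\Phi\big((x+k\nu+k\alpha)/\sqrt k\big).$$
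The right side is less than 1 for $x\le-C\sqrt{k\ell}$.

Finally, let $x\le b_k$ and let $\xi$ be standard normal. The variable $u_{k-1}(x+\nu+\xi)$ is nondecreasing in $\xi$ and vanishes unless $\xi>-\nu$. Chebyshev's association inequality, applied on that event, gives
$$h_k'(x)=\rho\,\mathbb E[\xi\,u_{k-1}(x+\nu+\xi)]\ge\mathbb E[\xi\mid\xi>-\nu]\,(1+h_k(x))\ge c_*(1+h_k(x)).$$
Together with convexity, this gives the first two bounds in (3). $\square$

As in the reduction of optimal stopping to a Stefan problem [13], we study the time differences
$$w_k=u_{k+1}-u_k,\qquad z_k=h_{k+1}-h_k=Pw_{k-1},\qquad\delta_k=b_{k+1}-b_k\le0 .$$
They satisfy $0\le w_k\le z_k\le Cn$ for $k\ge1$, and $0\le w_0\le Cn$. Moreover $w_k=0$ on $x\le b_{k+1}$.

**Lemma 4.** *Let $k\ge\ell^3$ and $\gamma_k=\ell^2/\sqrt k$. For $y\ge0$,*
$$z_k(b_k+y)\le C\gamma_k(1+y)e^{C\gamma_ky},\qquad h_k'(b_k+y)\le C\ell(1+y)e^{C\gamma_ky},\qquad|\delta_k|\le C\gamma_k .$$

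*Proof. Step 1.* We first show that, for every $k\ge1$,
$$w_k(x)\le C\ell\qquad\text{for }x\le b_{k+1}+\sqrt{k/\ell}.\tag{4}$$
The functions $e_j=h_j^--h_{j+1}^-$ are nonnegative, their sum is at most 1, and $w_j=Pw_{j-1}-e_j$. Hence
$$z_k=P^kw_0-\sum_{j=1}^{k-1}P^je_{k-j}.$$
For $2^i\le j<2^{i+1}$, the kernel of $P^j$ is at most $C\varphi_{2^{i+2}}$. Each dyadic group therefore contributes at most $C$ to the sum, and the whole sum is at most $C\ell$. Since $z_k(b_{k+1})=-h_k(b_{k+1})\le1$, it follows that $P^kw_0(b_{k+1})\le C\ell$.

For $0\le y\le\sqrt{k/\ell}$ and $|t|\le4\sqrt{k\ell}$ we have $\varphi_k(t-y)\le e^4\varphi_k(t)$. The remaining values of $t$ contribute at most $Cn\Phi(-3\sqrt\ell)\le C$. Thus $P^kw_0(b_{k+1}+y)\le C\ell$. As $w_k\le z_k\le P^kw_0$, this proves (4).

*Step 2.* Let $Y=\frac14\sqrt{k/\ell}$ and $j=\lfloor k/(400\ell^2)\rfloor$. Let $Z_i$ now be the walk with drift $\nu$. Then $\Pr(Z_i>Y)\le e^{-8\ell}$ for $i\le j$. For $1\le i<k$ we have $w_i\le1_{x>b_k}Pw_{i-1}$. Iterating,
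$$z_k(b_k+y)\le\mathbb E\big[w_{k-j}(b_k+y+Z_j);\ y+Z_i>0\text{ for }1\le i\le j\big].$$
Let $0\le y\le Y$. The event $Z_j>Y$ contributes at most $Cne^{-8\ell}$. On the rest of the event, $|Z_j|\le Y$. There (4) bounds $w_{k-j}$ by $C\ell$, and the likelihood ratio $e^{\nu Z_j-j\nu^2/2}$ to the driftless walk is at most $C$. By Lemma 1(a),
$$z_k(b_k+y)\le C\ell(1+y)/\sqrt j+Cne^{-8\ell}\le C\gamma_k(1+y).$$
The bound on $\delta_k$ follows from $z_k(b_k)=h_{k+1}(b_k)\ge c_*|\delta_k|$.

*Step 3.* We have $Pu_{k-1}-u_{k-1}\le1+w_{k-1}$ and $u_{k-1}(b_k)=0$. For $1\le i\le j$, eq. (4) and the tail bound of Step 2 give
$$P^i(1+h_k)(b_k)=P^{i+1}u_{k-1}(b_k)\le\sum_{p=0}^iP^p(1+w_{k-1})(b_k)\le Ci\ell .$$
Since $1+h_k$ is positive and increasing, the left side is at least $c\,h_k(b_k+\sqrt i)$. By convexity, for $0\le y\le\sqrt j/4$,
$$h_k'(b_k+y)\le h_k(b_k+2y+1)/(1+y)\le C\ell(1+y).$$

For $y\ge\sqrt j/4$ we have $e^{C\gamma_ky}\ge n^2e^{\alpha y}$. In that range the bounds $z_k\le Cn$ and (3) suffice. $\square$

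Summing the bound on $\delta_i$, and using Lemma 3 for the indices below $\ell^3$, we get
$$0\le b_{k-j}-b_k\le C\ell^2\sqrt j\qquad(1\le j\le k).\tag{5}$$

We can now prove the regularity result on which the algorithm depends.

**Theorem 2.** *For $\ell^{30}\le k\le n$ and $0\le m\le k\ell^{-28}$,*
$$|\nabla^m\delta_k|\le\frac{\ell^7}{\sqrt k}\left(\frac{2m\,\ell^{34}}k\right)^m .$$

*Proof.* Call the given index $k_0$, and set
$$L=\lfloor k_0\ell^{-28}\rfloor,\qquad\gamma=\ell^2/\sqrt{k_0},\qquad\lambda=\ell^{-2}L^{-1/2}.$$
Then $\gamma\sqrt L\le\ell^{-12}$, $\lambda\ge\ell^{10}\gamma$, $|\nu|\le\lambda$ and $f\le\lambda^2$.

*Step 1: equations in the moving frame.* For $k_0-2L\le k\le k_0+1$ and $y>0$ put
$$\chi_k(y)=e^{-\lambda y}h_k'(b_k+y),\qquad\omega_k(y)=e^{-\lambda y}z_k(b_k+y),\qquad\zeta_k=z_k(b_k).$$
Lemma 4 gives
$$\|\chi_k\|_2\le C\ell^4L^{3/4},\qquad\|\omega_k\|_2\le C\gamma\ell^3L^{3/4},\qquad|\delta_k|+\zeta_k\le C\gamma .\tag{6}$$
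For $v\in L^2(0,\infty)$ define
$$\bar v(t)=\rho\int_0^\infty\varphi(t+\nu-y)e^{\lambda y}v(y)\,dy,\qquad K(\delta)v(y)=e^{-\lambda y}\,\bar v(y+\delta).$$
Since $h_{k+1}'=P(h_k'1_{x>b_k})$, we have $h_{k+1}'(b_k+t)=\bar\chi_k(t)$. Also, $w_k$ equals $z_k$ on $x>b_k$, equals $h_{k+1}$ on $[b_{k+1},b_k]$, and vanishes elsewhere. Therefore
$$\chi_{k+1}=K(\delta_k)\chi_k,\qquad\omega_{k+1}=K(\delta_k)\omega_k+e^{-\lambda y}R_k,\qquad\zeta_{k+1}=\bar\omega_k(\delta_k)+R_k(0),\tag{7}$$
where
$$R_k(y)=\rho\int_{\delta_k}^0\varphi(y+\delta_k+\nu-t)\int_{\delta_k}^t\bar\chi_k(t')\,dt'\,dt .$$
The identity $\zeta_k=h_{k+1}(b_k)$ and eq. (3) close the system:
$$\zeta_k=-\delta_kd_k,\qquad d_k=\int_0^1\bar\chi_k(t\delta_k)\,dt\ge c_* .\tag{8}$$

*Step 2: expansions in $\delta$.* The operator $K(\delta)$ is the compression to the half-line of the Fourier multiplier
$$\rho\exp\big[(\delta+\nu)(\lambda+ip)+(\lambda+ip)^2/2\big].$$
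Write $K(\delta)=A+\sum_{j\ge0}\delta^jB_j$. The multiplier of $B_0$ is bounded by $C\lambda(\lambda+|p|)e^{-p^2/4}$. Those of $B_j$, $j\ge1$, are bounded by $C(\lambda+|p|)e^{-p^2/4}$, uniformly in $j$. Now
$$(\lambda+|p|)^2e^{-p^2/2}\le C(1/L+1-e^{-p^2/2}),\qquad\langle(\Lambda+1/L)v,v\rangle\le L\|(\Lambda+1/L)v\|_2^2 .$$
Plancherel's theorem then gives
$$|B_0v|_\circ\le C\ell^{-2}|v|_*,\qquad|B_jv|_\circ\le C\sqrt L\,|v|_*\quad(j\ge1).\tag{9}$$

By Lemma 1(b), $|\bar v(t)|\le C|v|_*$ for complex $|t|\le1$. Cauchy's inequality gives expansions
$$\bar v(\delta)=\sum_{j\ge0}\delta^j\,l_j(v),\qquad R_k=\sum_{j\ge2}\delta_k^j\,\mathcal R_j\chi_k ,\tag{10}$$
where the linear maps $l_j$ and $\mathcal R_j$ do not depend on $k$ and satisfy
$$|l_j(v)|\le C|v|_*,\qquad|\mathcal R_jv(y)|\le Ce^{-y^2/4}|v|_* .$$

*Step 3: smoothing.* Number the slices $k_0-2L,\dots,k_0-L$ by $j=0,\dots,L$. If $v_{j+1}=Av_j+F_j$, then $\tilde v_j=(j/L)v_j$ satisfies
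$$\tilde v_{j+1}=A\tilde v_j+(j/L)F_j+v_{j+1}/L,\qquad\tilde v_0=0 .$$
By (6) and (9), $|(K(\delta_j)-A)v|_\circ\le C\ell^{-2}|v|_*$. Lemma 2(b) with $a=0$ yields
$$\max_j|\tilde\chi_j|_*\le C\ell^{-1}\max_j|\tilde\chi_j|_*+C\ell^5 ,$$
so $\max_j|\tilde\chi_j|_*\le C\ell^5$.

For $\omega$ there is the additional source $(j/L)e^{-\lambda y}R_j$, whose $\circ$-norm is at most $CL^{1/4}\gamma^2\ell^5\le\gamma$. The same argument gives $\max_j|\tilde\omega_j|_*\le C\gamma\ell^4$. In particular,
$$|\chi_{k_0-L}|_*\le C\ell^5,\qquad|\omega_{k_0-L}|_*\le C\gamma\ell^4 .\tag{11}$$

*Step 4: continuity in $a$.* Now number the slices $k_0-L,\dots,k_0$ by $0,\dots,L$. Suppose that $0\le a\le\ell^{-6}$ and
$$\sqrt L\,\|\delta\|_a\le\ell^{-7}.\tag{12}$$
For a sequence $v$, put $F=(K(\delta)-A)v$. Eq. (9) and Lemma 2(a) give
$$\|F\|_{\circ,a}\le C\ell^{-2}\|v\|_{*,a},\qquad[F]_{\circ,a}\le C\ell^{-2}[v]_{*,a}+C\ell^{-7}\|v\|_{*,a}.$$
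Apply Lemma 2(b) to $\chi$, with the initial bound (11). The first inequality gives $\|\chi\|_{*,a}\le C\ell^5$. The second gives
$$[\chi]_{*,a}\le C\ell^{-1}+C\ell\big(\ell^{-2}[\chi]_{*,a}+\ell^{-2}+\ell^{-3}\big),$$
so $[\chi]_{*,a}\le C/\ell$. By (8) and (10),
$$[d]_a\le C[\chi]_{*,a}+C\|\delta\|_a\|\chi\|_{*,a}\le c_*/2 .$$

By (10) and (12),
$$\|e^{-\lambda y}R\|_{\circ,a}+\|R(0)\|_a\le CL^{1/4}\|\delta\|_a^2\,\ell^5\le C\ell^{-2}\|\delta\|_a .$$
Applying Lemma 2(b) and (c) to the last two equations of (7), we obtain
$$\|\omega\|_{*,a}+\|\zeta\|_a\le C\gamma\ell^4+C\ell^{-1}\|\delta\|_a .$$
On the other hand, (8) and Lemma 2(a) give $\frac12c_*\|\delta\|_a\le\|\zeta\|_a$. Hence
$$\|\delta\|_a\le C\gamma\ell^4,\qquad\sqrt L\,\|\delta\|_a\le C\ell^{-8}<\ell^{-7}.$$

Thus (12) implies a strictly stronger inequality. It holds at $a=0$ by (6), and $\|\delta\|_a$ is a polynomial in $a$. So it holds up to $a=\ell^{-6}$. At the last index of the block,
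$$\binom Lm|\nabla^m\delta_{k_0}|\le C\gamma\ell^4\,\ell^{6m}.$$
The theorem follows from $\binom Lm\ge(L/m)^m$ and $L\ge k_0\ell^{-28}/2$. $\square$

### 2.3 Option pricing

The algorithm extrapolates the boundary across a long block of slices and evaluates the resulting linear path integral in one jump. It then recomputes the boundary at the end of the block.

Extrapolation loses a quarter of the correct digits. However, the price depends only quadratically on errors in the boundary, so the recomputation recovers them. This quadratic effect is the one behind Howard's policy improvement [14].

Set
$$m=2\ell,\qquad\kappa=2^{-m},\qquad H=\ell^{36}.$$
Note that $n\kappa\le\varepsilon(e/4)^\ell$.

**Integration points.** We use a geometric mesh, as in $hp$ finite elements [15]. Its intervals are $[0,1],[1,2],[2,4],\dots$, and it ends at the first power of two not less than $\ell^3\sqrt n$. Let $\Pi$ be the orthogonal projection of $L^2(0,\infty)$ onto the functions that are polynomials of degree less than $\ell^7$ on each interval and vanish beyond the mesh. This space has dimension $O(\ell^8)$.

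**Lemma 5.** *If $1\le k\le n$ and $|\beta-b_k|\le1$, then $\|(1-\Pi)W_k(\beta+\cdot)\|_2\le\kappa^6$.*

*Proof.* Put $W_0=0$ and $\mu_i=V_i-W_i$, so that $0\le\mu_i\le1_{x\le b_i}$. We have the discrete form of the early exercise premium decomposition [16],
$$W_k=\sum_{j=1}^kP^j\mu_{k-j}.\tag{13}$$
By (5), the $j$-th term at $\beta+y$ is at most $e^{-y^2/8j}$ for $y\ge\ell^3\sqrt j$. Approximate it by zero beyond the mesh and on the intervals contained in this range.

Every other interval has length at most $\ell^3\sqrt j$. The $p$-th derivative of the term is bounded by $j^{-p/2}\sqrt{p!}$, because the $p$-th Hermite polynomial has Gaussian $L^2$ norm $\sqrt{p!}$. With $p=\ell^7$, the Taylor polynomial of degree $p-1$ therefore has error at most $\ell^{3p}/\sqrt{p!}\le e^{-p}$.

Summing over $j$ gives an $L^2$ error of at most $e^{-\ell^5}\le\kappa^6$. $\square$

**One slice.** A value function is represented by a number $\beta$ and a function $v$ in the range of $\Pi$:
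$$U[v,\beta](x)=\begin{cases}g(x),&x\le\beta,\\ v(x-\beta),&x>\beta.\end{cases}$$
Starting from $\beta_0=0$ and $\hat v_0=0$, the algorithm follows the recursion
$$\hat W_{k+1}=PU[\hat v_k,\beta_k],\qquad\hat v_{k+1}=\Pi\,\hat W_{k+1}(\beta_{k+1}+\cdot).\tag{14}$$
This recursion is linear in the vector $(\hat v_k,1,e^{\alpha\beta_k})$, and its matrix $M(\delta)$ depends only on $\delta=\beta_{k+1}-\beta_k$. Explicitly, $M(\delta)$ maps $(v,p_1,p_2)$ to $(\Pi v',p_1,e^{\alpha\delta}p_2)$, where
$$v'(y)=\rho\int_0^\infty\varphi(y+\delta+\nu-y')v(y')\,dy'+\rho\,p_1\Phi(-y-\delta-\nu)-p_2\,e^{\alpha(y+\delta)}\Phi(-y-\delta-\nu-\alpha).$$

**The algorithm.** Let $s(k)$ be the largest power of two not exceeding $\max(1,k/H)$. Call $k$ a *node* if $s(k)$ divides $k$. There are $O(H\ell)$ nodes up to $n$. From a node $k$, with $s=s(k)$, we reach the next node $k+s$ as follows. Steps 1 and 2 are omitted when $s=1$.

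1. Let $Q$ be the polynomial of degree less than $m$ that interpolates $\beta$ at $k,k-s,\dots,k-(m-1)s$. All these points are earlier nodes or $k$ itself. Define $\beta_{k+j}=Q(k+j)$ for $0<j<s$, without listing these values.
2. Compute $\hat v_{k+s-1}$ to accuracy $\kappa^6$ by the jump of Lemma 7 below.
3. Find $\beta_{k+s}$ by bisection on the sign of $\hat W_{k+s}-g$ in $[-\ell\sqrt n,0]$, down to an interval of length $\kappa^4/2$. Then compute $\hat v_{k+s}$ from (14).

The last block is shortened so that it ends at the requested slice $k$. The output is $\max(g,\hat W_k)$ and $\beta_k$.

**Lemma 6.** *Suppose that $s>1$ and $|\beta-b|\le\kappa^4$ at the $m$ interpolation nodes. Then*
$$|Q(k+j)-b_{k+j}|\le2\kappa^3\qquad(0<j<s,\ k+j\le n).$$
*Moreover, $q(\tau)=Q(k+\tau+1)-Q(k+\tau)$ satisfies $|q(\tau)|\le C\ell^7/\sqrt k$ for complex $|\tau|\le2s$.*

*Proof.* Since $k\ge2H$ and $s\le k/H$, Theorem 2 gives
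$$s^p|\nabla^pb_i|\le2s\,\ell^7k^{-1/2}(8/\ell)^{p-1}\qquad(1\le p\le m,\ k/2+1\le i\le n).\tag{15}$$
For $p=m$ the right side is at most $\kappa^3$.

A divided difference on integer points is a convex combination of divided differences of the same order on consecutive integers in the same range [17]. To see this, insert missing integers $t$ one at a time by means of
$$(t_m-t_0)\,b[t_0,\dots,t_m]=(t-t_0)\,b[t_0,\dots,t_{m-1},t]+(t_m-t)\,b[t,t_1,\dots,t_m].$$
With exact data, the extrapolation error is therefore at most
$$\frac{\max|\nabla^mb|}{m!}\prod_{i=0}^{m-1}(j+is)\le s^m\max|\nabla^mb|\le\kappa^3 .$$
The Lagrange weights at $k+j$ are bounded in modulus by their values at $k+s$, which are $\binom m1,\dots,\binom mm$. The errors in the data thus add at most $2^m\kappa^4=\kappa^3$.

For the second claim, use Newton's formula with differences $\nabla_s$ of step $s$:
$$Q(k+\theta s)=\sum_{p<m}\binom{\theta+p-1}p\nabla_s^p\beta_k .$$
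For $|\theta|\le4$ the binomial coefficient is at most $4^p$ in modulus. For $p\ge1$, $|\nabla_s^p\beta_k|$ is at most the right side of (15) plus $2^p\kappa^4$. Hence
$$|Q(k+\theta s)-Q(k)|\le Cs\ell^7/\sqrt k+\kappa\le Cs\ell^7/\sqrt k .$$
Cauchy's inequality bounds $|Q'|$ by $C\ell^7/\sqrt k$ within distance $3s$ of $k$. $\square$

**Lemma 7.** *Under the assumptions of Lemma 6, let $J<s$. The product $M(q(J-1))\cdots M(q(0))$ can be computed, with error at most $Cs\kappa^8$ in operator norm, in $\ell^{O(1)}$ operations.*

*Proof.* Define the entire matrix function
$$G_J(\tau,t)=M\big(q(t(\tau+J-1))\big)\cdots M\big(q(t\tau)\big).$$
The required product is $G_J(0,1)$.

The matrix $M(\delta)$ is block triangular. For complex $|\delta|\le1$, its first diagonal block has norm at most $e^{|\delta|^2/2}$, by Plancherel's theorem. The other diagonal entries are 1 and $e^{\alpha\delta}$, and the off-diagonal block has norm at most $C$. Lemma 6 and $s\le k/H$ give $s|q|^2\le1$ and $s\alpha|q|\le1$ on the disc of radius $2s$. Consequently
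$$\|G_J(0,t)\|\le Cs\qquad(|t|\le2).$$
The Taylor polynomial in $t$ of degree $8m$, evaluated at $t=1$, therefore has error at most $Cs2^{-8m}=Cs\kappa^8$.

This Taylor polynomial can be computed exactly. The coefficient of $t^i$ in $G_J$ is a polynomial in $\tau$ of degree at most $i$, and
$$G_{J+J'}(\tau,t)=G_{J'}(\tau+J,t)\,G_J(\tau,t).$$
Work modulo $t^{8m+1}$ and follow the binary expansion of $J$. This takes $O(\ell)$ shifts and products of matrices of size $O(\ell^8)$, whose entries are polynomials of degree $O(\ell)$ in $\tau$ and $t$.

It remains to form $G_1$. Use Legendre polynomials as a basis on each mesh interval. Repeated integration by parts writes each entry of $M(\delta)$ as a sum of $\ell^{O(1)}$ terms. Each term is a polynomial in $\delta$ times factors $\Phi(\pm\delta+\text{const})$, $\varphi(\delta+\text{const})$ or $e^{\alpha\delta}$. The Taylor coefficients of $M(q(t\tau))$ follow by power series arithmetic. $\square$

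The same integrations evaluate $\hat W_k(x)$ in $\ell^{O(1)}$ operations.

*Proof of Theorem 1.* Let $v_k=W_k(\beta_k+\cdot)$ on $(0,\infty)$, and $E_k=\|\hat v_k-v_k\|_2$. We show by induction that
$$|\beta_k-b_k|\le\kappa^4\ \text{ at nodes},\qquad|\beta_k-b_k|\le2\kappa^3\ \text{ at all slices},\qquad E_k\le Ck\kappa^6 .\tag{16}$$
Inside a block, $\hat v$ denotes the exact result of (14). Lemma 6 gives the second bound in each new block.

The function $V_k-U[v_k,\beta_k]$ equals $f|h_k|$ between $\beta_k$ and $b_k$, and vanishes elsewhere. By (3), its $L^1$ norm is at most $C|\beta_k-b_k|^2\le C\kappa^6$. The operator $P$ has norm at most 1 from each of $L^1,L^2$ to each of $L^2,L^\infty$. Thus
$$\|\hat W_{k+1}-W_{k+1}\|_p\le E_k+C\kappa^6\qquad(p=2,\infty).\tag{17}$$
By Lemma 5, $E_{k+1}\le E_k+C\kappa^6$ whenever $|\beta_{k+1}-b_{k+1}|\le1$.

Since $0\le W_k\le1$, Lemma 5 also shows that the vector $(\hat v_k,1,e^{\alpha\beta_k})$ has norm at most $C\ell^2n^{1/4}$. The truncation in Lemma 7 therefore adds at most $\kappa^6$ per block. The last two components are reset to their exact values after each jump.

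At a new node $k$, eq. (17) gives $|\hat W_k-W_k|\le Cn\kappa^6$. By (3),
$$|W_k(x)-g(x)|\ge(c/n)\min(1,|x-b_k|).$$
So $\hat W_k-g$ has the sign of $x-b_k$ whenever $|x-b_k|\ge Cn^2\kappa^6$, and $Cn^2\kappa^6\le\kappa^4/4$. The initial interval contains $b_k$ by Lemma 3. Bisection therefore returns $|\beta_k-b_k|\le\kappa^4$ in $O(\ell)$ steps. This completes the induction.

The error of the output is at most $Cn\kappa^6\le\varepsilon$, uniformly in $x$. There are $O(\ell^{37})$ blocks, each of cost $\ell^{O(1)}$. $\square$

### 2.4 Computational cost and comparisons

The operation count does not hide a need for excessive precision. Let $r,\sigma,T$ be rational. We may assume $|x|\le\ell^2\sqrt n$, since otherwise $V_k(x)$ is within $\varepsilon$ of $g^+(x)$. The proof above tolerates an extra error $\kappa^6$ in each jump, each slice and each evaluation of $\hat W$.

Each of these is a straight-line computation of length $\ell^{O(1)}$. Its intermediate values, and the reciprocals of its divisors, are at most $\exp(\ell^{O(1)})$. For the coefficients of $G_J$, this follows from Cauchy's inequality on $|\tau|,|t|\le1$. Hence $\ell^{O(1)}$ bits of working precision suffice. Since $\exp$ and $\Phi$ can be evaluated in time polynomial in the precision, the bit cost is $\ell^{O(1)}$.

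The dependence on the number of slices compares as follows.

| Method | Cost |
|---|---|
| Path integral grid [2,3] | $O(n^2)$ |
| Nonlinear stencils, for lattice models [6] | $O(n\ln^2n)$ |
| Fourier methods, $N$ modes [5] | $O(nN\ln N)$ |
| Fast Gauss transform, $N$ points [4] | $O(nN)$ |
| Theorem 1 | $[\ln(n/\varepsilon)]^{O(1)}$ |

The American put is covered as a limiting case. Rounding an exercise time up to the next date loses at most $X(1-\rho)\le XrT/n$, by Jensen's inequality and the martingale property of $e^{-rt}S_t$ [18]. Taking $n=\lceil rT/\varepsilon\rceil$ gives the American price to within $2\varepsilon X$ at cost $[\ln(1/\varepsilon)]^{O(1)}$.

## 3 Neural networks

Radial basis function networks were applied to option pricing in [19]. In [2] their accuracy was observed to depend strongly on the spread of the Gaussian activation functions. Gonon [20] proved that, for a fixed number of dates, deep networks of size polynomial in $1/\varepsilon$ and in the number of assets approximate Bermudan prices in mean square.

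For the put on one asset, we obtain a polylogarithmic size with one hidden layer and a uniform error bound. The construction also prescribes the spreads, which form a geometric sequence.

**Theorem 3.** *For each $1\le k\le n$ there is a network*
$$\mathcal N(x)=\sum_{i=1}^Na_i\,e^{-(x-x_i)^2/s_i},\qquad N\le\ell^5,\quad a_i\ge0,$$
*with each $s_i$ equal to $k$ or to a power of two less than $k$, such that*
$$\sup_{x\in\mathbb R}\big|V_k(x)-\max(g(x),\mathcal N(x))\big|\le\varepsilon .$$
*Its parameters can be computed in $\ell^{O(1)}$ operations.*

*Proof.* Let $j_i=\min(2^i,k)$ for $0\le i\le I$, where $I$ is the first index with $j_I=k$. Put $\Psi_I=V_0$ and, for $i<I$,
$$\Psi_i=V_{k-j_i}-P^{\,j_{i+1}-j_i}V_{k-j_{i+1}}=\sum_{j=j_i}^{j_{i+1}-1}P^{\,j-j_i}\mu_{k-j}.$$
Then $0\le\Psi_i\le1$, and (13) reads $W_k=\sum_iP^{j_i}\Psi_i$.

Fix $i$, and write $j=j_i$ and $\Delta=\sqrt{j/\ell}$. We discretize a Gaussian convolution by the trapezoidal rule, as in [21]. Poisson summation gives
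$$\Delta\sum_{t\in\beta_k+\Delta\mathbb Z}\varphi_{j/2}(x-t)\,\varphi_{j/2}(t-x')=(1+\theta)\,\varphi_j(x-x'),\qquad|\theta|\le3e^{-\pi^2\ell/2}\le e^{-4\ell}.$$
Consequently $P^j\Psi_i(x)$ is approximated, with relative error at most $e^{-4\ell}$, by
$$\sum_{t\in\beta_k+\Delta\mathbb Z}\rho^j\Delta\,(\varphi_{j/2}*\Psi_i)(t)\;\varphi_{j/2}(x+j\nu-t).\tag{18}$$
All the weights are nonnegative. Keep the terms with $|t-\beta_k|\le\ell^3\sqrt j$, and let $\mathcal N$ be their sum over all $i$. There are at most $(I+1)(2\ell^{7/2}+1)\le\ell^5$ of them.

Dropping terms decreases the sum, so $\mathcal N\le W_k+e^{-4\ell}$ everywhere. For the terms dropped on the right, (5) gives $(\varphi_{j/2}*\Psi_i)(t)\le ne^{-\ell^5}$, while $\Delta\sum_t\varphi_{j/2}(x+j\nu-t)\le2$. The terms dropped on the left contribute at most $e^{-\ell^5}$ when $x\ge b_k$. Hence $\mathcal N\ge W_k-2e^{-4\ell}$ on $x\ge b_k$.

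Now $V_k=W_k\ge g$ on $x\ge b_k$, and $V_k=g\ge W_k$ on $x\le b_k$. It follows that $|V_k-\max(g,\mathcal N)|\le2e^{-4\ell}$ on the whole line.

To compute the weights, replace each $V_{k-j_i}$ in (18) by the function $U[\hat v,\beta]$ that the algorithm returns for that slice. The convolutions are again in closed form. As in (17), each changes by at most $Cn\kappa^6$. Replace any negative weight by zero. The network then changes by at most $C\ell n\kappa^6$, and the total error is at most $\varepsilon$. $\square$

## 4 Conclusions

The path integral for a put with $n$ exercise dates in the BSM model can be evaluated at a cost polynomial in $\ln n$ and in the number of required digits. The exercise boundary is regular enough to be extrapolated over blocks whose length is proportional to the time to maturity, up to logarithmic factors. The same computation yields a radial basis function network of polylogarithmic size, with explicit centers, spreads and weights.

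These are statements about asymptotic complexity. We have not optimized the exponents, and they are large. With the parameters used in the proof, jumps begin only after $2\ell^{36}$ slices, so we claim no speed advantage for contracts of ordinary size. Lowering these exponents, and extending Theorem 2 to dividends and to non-Gaussian dynamics, are left for future work.
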